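\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the finite presentability of the braided Ptolemy-Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The braided Ptolemy-Thompson groups $T^*$ and $T^{\star}$ of Funar and Kapoudjian are extensions of Thompson's group $T$ by the stable braid group. We observe that these extensions split over the stabilizer of two, respectively three, dyadic points of the circle, and that this stabilizer permutes the band generators of the braid group. This gives a short proof that both groups are finitely presented, in which no complex is constructed.

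\vspace{0.2cm}
\noindent 2020 MSC Classification: 20 F 36, 20 F 05, 20 F 65, 57 K 20

\noindent Keywords: Thompson groups, braid groups, asymptotically rigid mapping class groups, finite presentation.
\end{abstract}

\section*{Introduction}

In \cite{FK} Funar and Kapoudjian associated two mapping class groups $T^*$ and $T^{\star}$ to the thickened binary tree, by puncturing it at the vertices and at the edges respectively.\footnote{We keep the notation of the June 2005 version of \cite{FK}. In the published version and in \cite{GLU1} these groups are called $T^{\sharp}$ and $T^*$, in this order.} Each is an extension of Thompson's group $T$ by the stable braid group $B_{\infty}$. Although $B_\infty$ is not finitely generated, they showed that the extensions are finitely presented. Their proof starts from presentations of $T$ and $B_\infty$. It builds a simply connected complex over a Hatcher-Thurston complex, and then discards all but finitely many orbits of 2-cells by a case analysis.

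\vspace{0.2cm}
\noindent
Higher finiteness properties were obtained in \cite{FK2} and by Genevois, Lonjou and Urech \cite{GLU1}, who proved that both groups are of type $F_\infty$. The latter argument uses a contractible cube complex, Morse theory, and a connectivity theorem for the arc complexes which arise as descending links. It was turned into explicit presentations in \cite{GLU3}.

\vspace{0.2cm}
\noindent
The purpose of this note is to give a direct proof of the main theorem of \cite{FK}.

\begin{theorem}[Funar-Kapoudjian]\label{main}
The groups $T^*$ and $T^{\star}$ are finitely presented.
\end{theorem}

\noindent
The boundary lines of the thickened tree are indexed by the dyadic points of the circle. We tie each puncture to a line of its own, and only two lines (three for $T^\star$) remain unused. An element of $T$ which fixes the unused lines has exactly one lift respecting the ties. So the stabilizer of these lines is a semidirect product $B_\infty\rtimes F^2$ (respectively $B_\infty\rtimes F^3$), where $F$ is Thompson's group of the interval. The second factor permutes the generators and relations of $B_\infty$ with finitely many orbits, and this makes the stabilizer finitely presented. A lemma on HNN extensions then gives the theorem. Apart from the topology of the disc, we only use Artin's description of the braid groups and the classical properties of $F$ and $T$ listed in \S\ref{thompson}.

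\vspace{0.2cm}
\noindent
Several ingredients come from earlier work. Matching the vertices of the binary tree with dyadic numbers is known to split some of the analogous extensions of Thompson's groups by finitary permutations, see Nucinkis and St.~John-Green \cite{NS}. Band generators are those of Birman, Ko and Lee \cite{BKL}. The orbit counting of \S\ref{stab} is the argument used by Cornulier \cite{Co} for permutational wreath products. Arcs from the boundary to the punctures also occur in the descending links of \cite{GLU1}, and we borrow the name ``tether'' from \cite{HV}. What we add is the splitting in the braided case, and the remark that a splitting over a stabilizer is enough.

\vspace{0.2cm}
\noindent
Section 1 recalls the definitions, and Sections 2 and 3 contain the whole proof. Section 4 is not needed for Theorem \ref{main}. There we recover the two-generator form of the theorem given in \cite{FK}, and we show that the splitting also leads quickly to the property $F_\infty$.

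\section{The ribbon tree and its mapping class groups}

\subsection{The groups $T^*$ and $T^\star$}

The {\em ribbon tree} $D$ is the oriented surface obtained by thickening the planar trivalent tree. We build it from regular hexagons, one for each vertex. Three alternate sides of a hexagon, called {\em arcs}, are glued to the neighbouring hexagons, and the other three lie in $\partial D$. The surface $D^*$ has a puncture (a marked point) at the centre of each hexagon, and $D^\star$ has one at the midpoint of each arc. A connected finite union of hexagons is called {\em admissible}. It is a closed disc.

\begin{definition}
An orientation-preserving homeomorphism $\varphi$ of $D^*$ or $D^\star$, permuting the punctures, is {\em asymptotically rigid} if there is an admissible $\Sigma$, called a {\em support}, such that $\varphi(\Sigma)$ is admissible and $\varphi$ maps each hexagon outside $\Sigma$ onto a hexagon. The isotopy classes of these homeomorphisms form the groups $T^*$ and $T^\star$ respectively.
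\end{definition}

\noindent
We always take $\varphi$ to be isometric on the hexagons outside $\Sigma$, as we may after an isotopy. An admissible surface containing a support is again a support. From now on $G$ denotes either $T^*$ or $T^\star$.

\subsection{Thompson's groups}\label{thompson}

Let $Q=\Z[\frac12]/\Z$, ordered as a subset of $[0,1)$. A {\em standard interval} is one of the form $[k2^{-n},(k+1)2^{-n}]\subset[0,1]$ with $n\geq1$. The group $T$ consists of the orientation-preserving homeomorphisms of $\R/\Z$ which map some finite partition into standard intervals onto another, affinely on each interval. The group $F$ is the stabilizer of $0$. We use two classical facts (\cite{CFP}, \S3, \S5 and Lemma 4.2):
\begin{itemize}
\item $F$ and $T$ are finitely presented;
\item for every $k$, the group $F$ is transitive on increasing $k$-tuples in $Q-\{0\}$.
\end{itemize}
For a finite set $S\subset Q$ containing $0$, let $F_S\subset F$ be the pointwise stabilizer of $S$.

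\begin{lemma}\label{FS}
The group $F_S$ is isomorphic to $F^{|S|}$, hence finitely presented. It has finitely many orbits on $Q^k$ for every $k$.
\end{lemma}

\begin{proof}
The group $F_S$ is the direct product of its subgroups supported on the intervals into which $S$ cuts $[0,1]$. If $|S|>1$, each of these intervals can be moved by $F$ to a standard one and then rescaled to $[0,1]$, so each factor is isomorphic to $F$. By transitivity again, the orbit of a tuple depends only on the order relations among its entries and the points of $S$.
\end{proof}

\subsection{The action on the boundary lines}

We recall the usual dictionary between $D$ and the circle. Fix an arc $\gamma_0$, and call {\em entrance} of a hexagon its arc nearest to $\gamma_0$. Index the hexagons by the standard intervals as follows. The two which contain $\gamma_0$ are $H_{[0,1/2]}$ and $H_{[1/2,1]}$, and the two neighbours of $H_I$ away from its entrance are indexed by the halves of $I$, in counterclockwise order. The components of $\partial D$ are lines. They are indexed by $Q$ in such a way that $H_{[a,b]}$ meets the lines $a$, $\frac{a+b}2$ and $b$, the middle one along the side opposite to the entrance (Figure \ref{fig}).

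Call an admissible surface $\Sigma$ {\em centred} if it contains $H_{[0,1/2]}$ and $H_{[1/2,1]}$. The hexagons adjacent to such a $\Sigma$ define a partition of the circle into standard intervals of length at most $\frac14$, and every such partition occurs. The lines which meet $\Sigma$ are indexed by the points of subdivision. Each of them meets $\partial\Sigma$ in one segment, and these segments follow the cyclic order of $Q$.

An asymptotically rigid $\varphi$ has a support $\Sigma$ such that $\Sigma$ and $\varphi(\Sigma)$ are both centred. Outside $\Sigma$ it sends entrances to entrances, so the permutation of $Q$ which it induces is affine on each interval of the partition. This defines a homomorphism $\pi:G\to T$. It is onto, because two partitions with the same number of intervals come from discs with the same number of interior punctures.

If $\pi(\varphi)=1$, then $\varphi$ is the identity outside $\Sigma$ and, after an isotopy, on $\partial\Sigma$. So it comes from the braid group $B[\Sigma]$, the mapping class group of the punctured disc $\Sigma$ relative to its boundary. Moreover $B[\Sigma]$ embeds in $G$. Indeed, it acts faithfully on the fundamental group of the punctured disc, based on a boundary line \cite{Ar}, and this group injects into that of the whole punctured surface. We thus have the exact sequence of \cite{FK}:
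\[
1\longrightarrow B_\infty\longrightarrow G\stackrel{\pi}{\longrightarrow} T\longrightarrow 1,
\qquad B_\infty=\bigcup_\Sigma B[\Sigma].
\]

\section{The extension splits over a stabilizer}

\subsection{Tethers and chords}

Set $A=\{0,\frac12\}$ if $G=T^*$, and $A=\{0,\frac14,\frac12\}$ if $G=T^\star$. Let $X=Q-A$. Every $q\in X$ is the midpoint of exactly one standard interval $I$.

\begin{definition}
The {\em tether} $\tau_q$ is the straight segment in $H_I$ which starts from the midpoint of the side lying on the line $q$, and ends at the centre of $H_I$ in the case of $D^*$, at the midpoint of the entrance of $H_I$ in the case of $D^\star$.
\end{definition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\foreach \x/\y in {0/0,5/-0.866}{
\begin{scope}[xshift=\x cm]
\draw[very thick] (60:1)--(120:1) (180:1)--(240:1) (300:1)--(0:1);
\draw[dashed] (0:1)--(60:1) (120:1)--(180:1) (240:1)--(300:1);
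\draw (0,0.866)--(0,\y);
\fill (0,\y) circle (2pt);
\node at (0,1.15) {$q=\frac{a+b}{2}$};
\node at (1,-0.55) {$a$};
\node at (-1,-0.55) {$b$};
\node at (0.22,0.4) {$\tau_q$};
\node at (0,-1.15) {\small entrance};
\end{scope}}
\end{tikzpicture}
\caption{The hexagon $H_{[a,b]}$ and its tether, in $D^*$ (left) and $D^\star$ (right)}\label{fig}
\end{center}
\end{figure}

\noindent
The tethers are pairwise disjoint, and {\em each puncture is the end of exactly one tether}. For $D^\star$ this holds because each arc is the entrance of exactly one hexagon, except $\gamma_0$, which is the entrance of two; this is why $\frac14$ was put in $A$. So the punctures are now indexed by $X$.

For a centred $\Sigma$, let $X_\Sigma$ be the set of $q\in X$ whose line meets $\Sigma$. It indexes the tethers contained in $\Sigma$, and also the interior punctures of $\Sigma$. Slitting $\Sigma$ along these tethers gives a closed disc $\widehat\Sigma$ with no puncture in its interior. The punctures of $X_\Sigma$ lie on its boundary, in counterclockwise order.

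For $p<q$ in $X$, a {\em chord} $e_{pq}$ is a simple path from the puncture $p$ to the puncture $q$ whose interior avoids $\partial D$ and all tethers. Any two such paths lie in a common disc $\widehat\Sigma$, so they are isotopic. Hence the counterclockwise half-twist $\sigma_{pq}\in B_\infty$ along $e_{pq}$ is well defined. These half-twists are the band generators of \cite{BKL}.

\subsection{A presentation for $B_\infty$}

\begin{lemma}\label{band}
The group $B_\infty$ is presented by the generators $\sigma_{pq}$, for $p<q$ in $X$, and the relations
\begin{align}
\sigma_{pr}&=\sigma_{pq}\sigma_{qr}\sigma_{pq}^{-1} && (p<q<r),\label{r1}\\
\sigma_{pq}\sigma_{qr}\sigma_{pq}&=\sigma_{qr}\sigma_{pq}\sigma_{qr} && (p<q<r),\label{r2}\\
\sigma_{pq}\sigma_{rs}&=\sigma_{rs}\sigma_{pq} && (p<q<r<s).\label{r3}
\end{align}
\end{lemma}

\begin{proof}
The chords joining $p<q<r$ bound a triangle with no puncture inside, and $\sigma_{pq}$ takes $e_{qr}$ to $e_{pr}$. This gives (\ref{r1}). Relations (\ref{r2}) and (\ref{r3}) are the usual ones for half-twists along adjacent and disjoint paths.

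Let $\Sigma$ be centred, with $X_\Sigma=\{q_1<\dots<q_n\}$. Let $\Gamma_\Sigma$ be the group defined by the above presentation with indices in $X_\Sigma$. The chords $e_{q_iq_{i+1}}$ form a simple path through all interior punctures of $\Sigma$, so their half-twists are Artin generators of $B[\Sigma]$. The corresponding elements of $\Gamma_\Sigma$ satisfy Artin's defining relations \cite{Ar}, by (\ref{r2}) and (\ref{r3}), and they generate $\Gamma_\Sigma$, by (\ref{r1}). We get a surjection $B[\Sigma]\to\Gamma_\Sigma$ whose composite with the natural map $\Gamma_\Sigma\to B[\Sigma]$ is the identity. So the natural map is an isomorphism, and we pass to the direct limit over $\Sigma$.
\end{proof}

\subsection{The splitting}

\begin{proposition}\label{split}
There is a subgroup $L\subset G$ which $\pi$ maps isomorphically onto $F_A$, and such that
\begin{equation}\label{act}
\varphi\,\sigma_{pq}\,\varphi^{-1}=\sigma_{f(p)f(q)}\qquad\text{for }\varphi\in L,\ f=\pi(\varphi).
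\end{equation}
\end{proposition}

\begin{proof}
Let $L$ consist of the classes of asymptotically rigid homeomorphisms $\varphi$ which preserve each line of $A$ and permute the tethers. A line carries at most one tether, so $\varphi(\tau_q)=\tau_{f(q)}$. Hence $\varphi(e_{pq})$ is a chord $e_{f(p)f(q)}$, which proves (\ref{act}).

{\em Surjectivity.} Given $f\in F_A$, choose centred surfaces $\Sigma$ and $\Sigma'$ such that $f$ maps the intervals of the first partition affinely onto those of the second. On each hexagon $H_I$ outside $\Sigma$, let $\varphi$ be the orientation-preserving isometry onto $H_{f(I)}$ which respects the entrances. It sends $\tau_q$ to $\tau_{f(q)}$ for all $q\in X-X_\Sigma$. Since $f$ fixes $A$, it restricts to an increasing bijection $X_\Sigma\to X_{\Sigma'}$. We can therefore extend $\varphi$ first over the segments of $\Sigma\cap\partial D$, and then over the tethers in $\Sigma$, so that $\varphi(\tau_q)=\tau_{f(q)}$ for all $q$. This prescribes an orientation-preserving homeomorphism between the circles $\partial\widehat\Sigma$ and $\partial\widehat{\Sigma'}$. Extending it over the discs, we get an element of $L$ above $f$.

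{\em Injectivity.} If $f=1$, then $\varphi$ is the identity outside a centred $\Sigma$. It preserves each tether and each segment of $\Sigma\cap\partial D$, and fixes their endpoints. After an isotopy it fixes them pointwise, and so induces a homeomorphism of the disc $\widehat\Sigma$ which is the identity on the boundary. By Alexander's trick, $\varphi$ is isotopic to the identity.
\end{proof}

\section{$T^*$ and $T^\star$ are finitely presented}

\subsection{The stabilizers}\label{stab}

For a finite set $S$ with $A\subset S\subset Q$, let $G_S=\pi^{-1}(F_S)$ be the group of elements of $G$ which preserve each line of $S$. By Proposition \ref{split},
\[ G_S\cong B_\infty\rtimes F_S, \]
where $F_S$ acts on the generators $\sigma_{pq}$ through their indices.

\begin{proposition}\label{GS}
The group $G_S$ is finitely presented.
\end{proposition}

\begin{proof}
Let $\Phi$ be the free group on the two-element subsets of $X$. By Lemma \ref{FS} these subsets fall into finitely many $F_S$-orbits, with representatives $P_1,\dots,P_m$. As $F_S$ preserves the order, the stabilizer of $P_i$ is $F_{S\cup P_i}$. We have
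\[
\Phi\rtimes F_S\cong\langle\, F_S,\ s_1,\dots,s_m \mid [s_i,F_{S\cup P_i}]=1,\ 1\leq i\leq m\,\rangle .
\]
Indeed, on the right $fs_if^{-1}$ depends only on $f(P_i)$, and $f(P_i)\mapsto fs_if^{-1}$ defines an inverse to the map $s_i\mapsto P_i$. By Lemma \ref{FS}, $F_S$ is finitely presented and each $F_{S\cup P_i}$ is finitely generated. So $\Phi\rtimes F_S$ is finitely presented.

By Lemma \ref{band}, $G_S$ is the quotient of $\Phi\rtimes F_S$ by the relations (\ref{r1})--(\ref{r3}), which are indexed by triples and quadruples. In each of the three families, tuples in the same $F_S$-orbit give conjugate relators. There are finitely many orbits, so finitely many relators suffice.
\end{proof}

\subsection{From a stabilizer to the whole group}

\begin{lemma}\label{hnn}
Let $N\subset H\subset E$ be groups, with $N$ normal in $E$. Suppose that $H$ and $E/N$ are finitely presented, and that $H\cap g^{-1}Hg$ is finitely generated for every $g\in E$. Then $E$ is finitely presented.
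\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_m\in E$ whose images generate $E/N$, and form the multiple HNN extension
\[
\Gamma=\langle\, H,\ t_1,\dots,t_m\mid t_iht_i^{-1}=g_ihg_i^{-1}\ \text{ for } h\in H\cap g_i^{-1}Hg_i\,\rangle,
\]
where $g_ihg_i^{-1}$ is read as an element of $H$. It suffices to impose these relations on generators of the intersections, so $\Gamma$ is finitely presented. The homomorphism $\Gamma\to E$ which is the identity on $H$ and sends $t_i$ to $g_i$ is onto, and its kernel $K$ meets $N$ trivially. Moreover $N$ is normal in $\Gamma$, since $N\subset H\cap g_i^{-1}Hg_i$ gives $t_iNt_i^{-1}=N$.

Thus $\Gamma/KN\cong E/N$. As $\Gamma$ is finitely generated and this quotient is finitely presented, $KN$ is the normal closure of finitely many elements $k_jn_j$, with $k_j\in K$ and $n_j\in N$. Let $K_0\subset K$ be the normal closure of the $k_j$. Then $K\subset K_0N$, and $K\cap N=1$ forces $K=K_0$. Hence $E\cong\Gamma/K_0$ is finitely presented.
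\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{hnn} to $B_\infty\subset G_A\subset G$. The quotient $G/B_\infty=T$ is finitely presented. By Proposition \ref{GS}, so are $G_A$ and all the groups $G_A\cap g^{-1}G_Ag=G_{A\cup\pi(g)^{-1}(A)}$.
\end{proof}

\section{Complements and comments}

\subsection{Two generators for $T^\star$}

Funar and Kapoudjian also state their theorem in the following form: $B_\infty$ is a normal subgroup of the finitely presented {\em two-generator} group $T^\star$. For completeness we prove the remaining assertion. The argument is theirs, with their picture calculation replaced by a description in words.

\begin{proposition}
The group $T^\star$ has a generating set with two elements.
\end{proposition}

\begin{proof}
Let $\beta$ be the rotation of $D$ of order three about the centre of $H_{[0,1/2]}$. Let $\alpha$ have support $H_{[0,1/2]}\cup H_{[1/2,1]}$, a disc with one interior puncture, and shift the four adjacent branches by one step. The images of $\alpha$ and $\beta$ generate $T$ (\cite{LS}), so it suffices to show that $G'=\langle\alpha,\beta\rangle$ contains $B_\infty$.

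Let $\mathfrak r$ be the system of all arcs, up to ambient isotopy of $D^\star$. Its stabilizer is the group $\Lambda=\langle\alpha^2,\beta\rangle\cong PSL(2,\Z)$ of orientation-preserving isometries of $D$, which is transitive on the arcs. A {\em flip} replaces an arc by the other diagonal of the two adjacent hexagons, drawn through the same puncture. For $g\in G'$ and $\lambda\in\Lambda$, the flip of $g\mathfrak r$ at $g\lambda(\gamma_0)$ is $g\lambda\alpha\mathfrak r$. So the orbit $G'\mathfrak r$ is closed under flips. Since $\Lambda\subset G'$, an element $h\in T^\star$ lies in $G'$ whenever $h\mathfrak r$ is obtained from $\mathfrak r$ by flips.

Draw three consecutive hexagons as a regular pentagon, the five segments of $\partial D$ being shrunk to its vertices. The five diagonals bound a smaller pentagon. Number its sides cyclically from $0$ to $4$, so that the two interior arcs contain the sides $0$ and $2$, and place the two punctures on these sides. If the diagonals are kept straight, a flip moves a puncture to an adjacent side, through the crossing point of the old and new diagonals. The five flips
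\[ (0,2)\to(0,3)\to(1,3)\to(1,4)\to(2,4)\to(2,0) \]
restore the diagonals, and exchange the punctures along complementary paths in the boundary of the small pentagon. Hence $G'$ contains the half-twist along the segment joining these two punctures in the middle hexagon. Conjugating by $\Lambda$, we get the half-twists along all segments which join two punctures of a hexagon. For each centred $\Sigma$, these segments include an embedded tree whose vertices are the interior punctures. The half-twists along the edges of such a tree generate $B[\Sigma]$ (\cite{Se}).
\end{proof}

\subsection{Higher finiteness}

We need the following results.
\begin{enumerate}
\item[(a)] A group is of type $F_n$ if it acts on an $(n-1)$-connected simplicial complex with finitely many orbits of simplices in each dimension and with simplex stabilizers of type $F_\infty$ (\cite{Br}). The group $F$ is of type $F_\infty$ (\cite{BG}), hence so is each $F_S$.
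\item[(b)] Order the noncrossing partitions $w$ of $X_\Sigma$ by refinement, with minimum $\hat0$. The rank of $w$ is $|X_\Sigma|$ minus the number of blocks. If $w$ has rank $r\geq2$, the order complex of the open interval $(\hat0,w)$ is homotopy equivalent to a wedge of $(r-2)$-spheres (\cite{Bj}).
\item[(c)] Let $\delta_w$ be the product, over the blocks $\{q_1<\dots<q_k\}$ of $w$, of the braids $\sigma_{q_1q_2}\cdots\sigma_{q_{k-1}q_k}$. The sets $\{b\delta_{w_0},\dots,b\delta_{w_k}\}$, with $b\in B[\Sigma]$ and $w_0<\dots<w_k$, are the simplices of a contractible complex. Each simplex has a unique such expression with $w_0=\hat0$ (\cite{Bra}).
\end{enumerate}

\begin{theorem}[Genevois-Lonjou-Urech \cite{GLU1}]
The groups $T^*$ and $T^\star$ are of type $F_\infty$.
\end{theorem}

\begin{proof}
Let $Y$ be the union over $\Sigma$ of the complexes in (c). It is contractible. The group $G_S=B_\infty\rtimes F_S$ acts on it, the first factor by left translation and the second by (\ref{act}). In the manner of Stein \cite{St}, let $Y_r$ consist of the simplices whose vertices have exponent sums differing by at most $r$. One passes from $Y_{r-1}$ to $Y_r$ by attaching a copy of the contractible order complex of $[\hat0,w]$, for each $b\in B_\infty$ and each $w$ of rank $r$. It is attached along the chains which miss $\hat0$ or $w$, that is, along the suspension of $(\hat0,w)$. For $r\geq2$ this amounts, by (b), to attaching $r$-cells up to homotopy. So $Y_n$ is $(n-1)$-connected for $n\geq1$.

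If $w$ has rank at most $n$, the union $U_w$ of its blocks with more than one element has at most $2n$ points. By Lemma \ref{FS}, $G_S$ has finitely many orbits of simplices in $Y_n$. An element stabilizing a simplex fixes its vertices, as it preserves the order of their exponent sums. Hence the stabilizer of $\{1,\delta_{w_1},\dots,\delta_{w_k}\}$ is $F_{S\cup U_{w_k}}$. By (a), $G_S$ is of type $F_\infty$.

Finally, $G$ acts on the contractible complex whose simplices are all the nonempty finite subsets of $G/G_A\subset Q^{|A|}$. By Lemma \ref{FS} there are finitely many orbits in each dimension. Each simplex stabilizer has a subgroup of finite index conjugate to some $G_S$, so (a) applies again.
\end{proof}

\subsection{Comments}

\noindent {\bf No global splitting.}
Proposition \ref{split} does not extend from $F_A$ to $T$. Indeed, $T$ has elements of order five, while $T^*$ and $T^\star$ have none (\cite{GLU1}). This is why Lemma \ref{hnn} is needed.

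\vspace{0.2cm}
\noindent {\bf Explicit relations.}
The proof describes a finite presentation in terms of orbit representatives and of presentations of $F$ and $T$. We have not written out its relators. For explicit lists the reader should consult \cite{FK} and \cite{GLU3}.

\end{document}
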